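\documentclass[a4paper,11pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\setlist{nosep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pb}[thm]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\Cdir}{\overrightarrow{C}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Directed $k$-cycles in oriented graphs without a directed cycle of length $kt$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(n,\Cdir_k,\Cdir_\ell)$ be the largest number of directed $k$-cycles in an oriented graph of order $n$ with no directed $\ell$-cycle. Li and Wang recently proved that $\ex(n,\Cdir_3,\Cdir_{3t})=\frac{t-1}{4}n^2+o(n^2)$, as conjectured by Grzesik, Jaworska, Kielak, Kuc and \'Slusarczyk, and asked for the asymptotic value of $\ex(n,\Cdir_k,\Cdir_{kt})$ when $k\ge4$. We determine $\ex(n,\Cdir_3,\Cdir_{3t})$ exactly for every $t\ge2$ and all large $n$. We also answer the question of Li and Wang for every $k\ge4$ and all $t\ge t_0(k)$, and give a variational formula for the leading coefficient that is valid for all $k$ and $t$. For $k\ge4$, the natural blow-up of $\Cdir_k$ is never asymptotically optimal.
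\end{abstract}
\noindent\textbf{MSC(2020): }05C35; 05C20

\section{\normalsize Introduction}

The \textit{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free graph of order $n$. Tur\'an~\cite{Turan} determined it for complete graphs, and the Erd\H{o}s--Stone theorem~\cite{ES} gives its asymptotic value whenever $F$ is not bipartite. Counting copies of a graph $H$ instead of edges leads to the \textit{generalized Tur\'an number} $\ex(n,H,F)$, whose systematic study was begun by Alon and Shikhelman~\cite{AS}. The case of two cycles includes the Erd\H{o}s pentagon problem, solved in~\cite{Grzesik,Hatami}, and the even cycle problems treated by Gerbner, Gy\H{o}ri, Methuku and Vizer~\cite{GGMV}.

Extremal problems for digraphs were developed by Brown, Erd\H{o}s and Simonovits~\cite{BES}. We consider \textit{oriented graphs}, in which each pair of vertices spans at most one arc. Write $\Cdir_\ell$ for the directed cycle of length $\ell$, and $\ex(n,\Cdir_k,\Cdir_\ell)$ for the largest number of copies of $\Cdir_k$ in a $\Cdir_\ell$-free oriented graph of order $n$. Grzesik, Jaworska, Kielak, Kuc and \'Slusarczyk~\cite{GJ} showed that, for $k\neq\ell$, this number has order $n^k$ if $k\nmid\ell$ and order $n^{k-1}$ if $k\mid\ell$. In the first case they found its asymptotic value for all $\ell$ that are large in terms of $k$. In the second case they settled $(k,\ell)=(3,6)$ asymptotically and conjectured the following formula, which Li and Wang then proved for $t\ge3$.

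\begin{thm}[\cite{GJ,LW}]\label{thm:LW}
If $t\ge2$ is fixed, then $\ex(n,\Cdir_3,\Cdir_{3t})=\frac{t-1}{4}n^2+o(n^2)$.
\end{thm}

The lower bound comes from a blow-up of $\Cdir_3$ in which one class has $t-1$ vertices. The analogous blow-up of $\Cdir_k$ has $(t-1)(\frac{n}{k-1})^{k-1}+O(n^{k-2})$ directed $k$-cycles and no $\Cdir_{kt}$. Li and Wang~\cite[Problem~4.1]{LW} asked for the asymptotic value of $\ex(n,\Cdir_k,\Cdir_{kt})$ when $k\ge4$.

Our first result is the exact form of Theorem~\ref{thm:LW}.

\begin{thm}\label{thm:exact}
For every $t\ge2$ and all sufficiently large $n$,
\[
\ex(n,\Cdir_3,\Cdir_{3t})=(t-1)\left\lfloor\frac{(n-t+1)^2}{4}\right\rfloor+\beta(n,t),
\]
where
\[
\beta(n,t)=\begin{cases}
\lfloor n/6\rfloor,&\text{if }t=2,\\
1,&\text{if }t=3,\\
\frac{t(t+1)(t+2)}{24}-t+1,&\text{if $t\ge4$ is even},\\[2pt]
\frac{(t-1)(t+1)(t+3)}{24}-t+1+(n\bmod 2),&\text{if $t\ge5$ is odd}.
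\end{cases}
\]
\end{thm}

For cycles of arbitrary length, we first reduce the problem to one about weighted graphs. The terms used in the next statement are defined in Section~\ref{s2}.

\begin{thm}\label{thm:limit}
For all $k\ge3$ and $t\ge2$, the limit $\pi(k,t)=\lim_{n\to\infty}\ex(n,\Cdir_k,\Cdir_{kt})/n^{k-1}$ exists. It equals the supremum of the Lagrangians of all admissible templates.
\end{thm}

We solve the weighted problem for large $t$. Let $\Delta_r$ be the set of nonnegative vectors $\x=(x_1,\ldots,x_r)$ with sum $1$. A \textit{triple} in $[r]$ is $\sigma=(i,j,l)$ with $1\le i\le j<l\le r$, and its \textit{cost} is $c(\sigma)=l-i+2$. Put
\[
F_\sigma(\x)=\sum_J\prod_{v\in J}x_v,
\]
where $J$ runs over the $(k-1)$-subsets of $[i,l]$ that meet both $[i,j]$ and $[j+1,l]$. Define
\[
\Lambda(k,t)=\max\ \sum_{\sigma\in\Sigma}F_\sigma(\x),
\]
the maximum being over $2\le r\le kt$, $\x\in\Delta_r$, and multisets $\Sigma$ of triples in $[r]$ of total cost less than $kt$. The corresponding graph has independent sets $V_1,\ldots,V_r$ of sizes about $x_1n,\ldots,x_rn$, with all arcs from $V_a$ to $V_b$ for $a<b$. For each $(i,j,l)\in\Sigma$ it has one more vertex, which sends arcs to $V_i\cup\cdots\cup V_j$ and receives arcs from $V_{j+1}\cup\cdots\cup V_l$.

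\begin{thm}\label{thm:large}
For every $k\ge4$ there exists $t_0(k)$ such that, for every fixed $t\ge t_0(k)$,
\[
\ex(n,\Cdir_k,\Cdir_{kt})=\Lambda(k,t)\,n^{k-1}+o(n^{k-1}).
\]
\end{thm}

Together with~\cite{GJ} and Theorem~\ref{thm:LW}, this determines $\ex(n,\Cdir_k,\Cdir_\ell)$ asymptotically for every $k$ and all but finitely many $\ell$. The assumption on $t$ cannot be removed in general; see Section~\ref{s6}. For $k\ge4$ and $t<t_0(k)$ we do not evaluate the supremum in Theorem~\ref{thm:limit}.

To state some consequences, let
\[
f(r)=\max\{F_{(1,j,r)}(\x):1\le j<r,\ \x\in\Delta_r\},\qquad \gamma_k=\max_{r\ge2}\frac{f(r)}{r+1}.
\]

\begin{cor}\label{cor}
The following statements hold.
\begin{enumerate}
\item[\textup{(i)}] For all $k\ge4$ and $t\ge2$, we have $\pi(k,t)>(t-1)/(k-1)^{k-1}$.
\item[\textup{(ii)}] For $k\ge4$, we have $\pi(k,t)=k\gamma_kt+O_k(1)$. Moreover, $k\gamma_k\sim 2/(\mathrm e\,k!)$ as $k\to\infty$.
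\item[\textup{(iii)}] If $t$ is sufficiently large and $q=\lfloor(4t-1)/5\rfloor$, then
\[
\pi(4,t)=\begin{cases}q/16,&\text{if }5\nmid t,\\ 4q^3/(8q-1)^2,&\text{if }5\mid t.\end{cases}
\]
\end{enumerate}
\end{cor}

As in~\cite{LW}, we first find a bounded set of vertices that meets almost all $k$-cycles. We obtain it differently, by adapting the full subgraph and shadow colouring arguments of Kostochka, Mubayi and Verstra\"ete~\cite{KMV} for linear cycles in hypergraphs. The approximation by a bounded set is also in the spirit of Keller and Lifshitz~\cite{KL}. The weighted problem is treated by the symmetrization of Motzkin and Straus~\cite{MS} and Frankl and R\"odl~\cite{FR}. Our proofs do not use Theorem~\ref{thm:LW}.

\medskip
\noindent{\bf Organization.}
Notation and two known results are given in Section~\ref{s2}. We prove Theorem~\ref{thm:limit} in Section~\ref{s3}, Theorem~\ref{thm:exact} in Section~\ref{s4}, and Theorem~\ref{thm:large} and Corollary~\ref{cor} in Section~\ref{s5}. Section~\ref{s6} discusses small values of $t$.

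\section{\normalsize Some notation and preliminaries}\label{s2}

All walks, paths, cycles and triangles are directed, and their length is their number of arcs. We use $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of $v$, and put $d_S^\pm(v)=|N^\pm(v)\cap S|$. The notation $X\to Y$ means that all arcs from $X$ to $Y$ are present. The number of copies of $H$ in $G$ is $N(H,G)$. We write $e_j(\x_I)$ for the $j$-th elementary symmetric polynomial in the variables $x_i$ with $i\in I$. Throughout, $k\ge3$, $t\ge2$ and $m=k-1$.

A \textit{template} is an oriented graph $D$ with a partition $V(D)=S\cup W$, where $S$ is independent and $W\neq\emptyset$. The vertices of $S$ are \textit{hubs}. The template is \textit{admissible} if it has no closed walk of length $kt$ that visits each hub at most once. This includes closed walks that visit no hub.

A \textit{petal} of a hub $s$ is a closed walk $sv_1\cdots v_js$ with $v_1,\ldots,v_j\in W$. It is a \textit{$k$-petal} if its length is $k$. For a probability vector $\x=(x_v)_{v\in W}$, set
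\[
P_s(\x)=\sum_{sv_1\cdots v_ms}x_{v_1}\cdots x_{v_m},\qquad P(\x)=\sum_{s\in S}P_s(\x),
\]
where the first sum is over the $k$-petals of $s$. The \textit{Lagrangian} of $D$ is $\lambda(D)=\max_\x P(\x)$.

If one of several closed walks meets all the others, they can be spliced into one closed walk whose length is the sum of their lengths. Hence, in an admissible template,
\begin{equation}\label{eq:local}
\text{every vertex of $W$ lies on $k$-petals of at most $t-1$ hubs.}
\end{equation}
In particular, $\lambda(D)\le t-1$.

We need two known results. The first follows from the directed regularity lemma of Alon and Shapira~\cite{ASh}.

\begin{lem}[{\cite[Observation 1]{GJ}}]\label{lem:removal}
For fixed $\ell\ge3$, one can destroy all closed walks of length $\ell$ in a $\Cdir_\ell$-free oriented graph of order $n$ by deleting $o(n^2)$ arcs.
\end{lem}

\begin{lem}[\cite{KB}]\label{lem:tour}
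Let $T$ be a tournament of order $p$, and put $u_v=(d_T^+(v)-d_T^-(v))/2$. Then
\[
N(\Cdir_3,T)=\frac{p^3-p}{24}-\frac12\sum_vu_v^2.
\]
The largest possible value $\tau(p)$ is $(p^3-p)/24$ for odd $p$ and $(p^3-4p)/24$ for even $p$. It is attained by the tournaments with $|u_v|\le1/2$ for all $v$.
\end{lem}

\section{\normalsize Proof of Theorem~\ref{thm:limit}}\label{s3}

We begin with three lemmas, in each of which $G$ is a $\Cdir_{kt}$-free oriented graph of order $n$. For a family $\mathcal F$ of $k$-cycles, let $\partial\mathcal F$ be the set of $m$-vertex paths contained in its members. The first lemma combines the full subgraph argument of~\cite{KMV} with a cycle lengthening step similar to the one in~\cite{GJ}.

\begin{lem}\label{lem:shadow}
Every family $\mathcal F$ of $k$-cycles in $G$ satisfies $|\mathcal F|\le kt|\partial\mathcal F|$. In particular, $N(\Cdir_k,G)\le ktn^m$.
\end{lem}

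\begin{proof}
Suppose not. As long as some path of $\partial\mathcal F$ lies in at least one and at most $kt$ remaining members, delete those members. A nonempty family $\mathcal F'$ survives. In any member of $\mathcal F'$, any one vertex can be replaced by a vertex outside a prescribed set of size $kt$ so as to give another member.

Let $G'$ be the union of the members of $\mathcal F'$. Suppose that $G'$ contains a cycle $C$ of length $kj$ with $1\le j<t$. Take an arc $v_1v_2$ of $C$ and a member $v_1v_2\cdots v_kv_1$ of $\mathcal F'$. After successive replacements we may assume that $v_3,\ldots,v_k\notin V(C)$. Replacing $v_1$, and separately $v_2$, in this member gives distinct new vertices $v_1',v_2'$ such that $v_kv_1'v_2$ and $v_1v_2'v_3$ are paths in $G'$. Substituting the path $v_1v_2'v_3\cdots v_kv_1'v_2$ for the arc $v_1v_2$ gives a cycle of length $k(j+1)$ in $G'$. By induction, $G'$ contains $\Cdir_{kt}$, a contradiction.
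\end{proof}

\begin{lem}\label{lem:cover}
For every $0<\eps<1$ there exists $K=K(\eps,k,t)$ such that, if $n$ is large, some set $S$ of at most $K$ vertices satisfies $N(\Cdir_k,G-S)\le\eps n^m$.
\end{lem}

\begin{proof}
Put $\alpha=\eps/(kt)$ and $\delta=\alpha^{t^2}/t^2$. Let $S$ consist of the vertices lying on more than $\delta n^m$ copies of $\Cdir_k$. By Lemma~\ref{lem:shadow}, $|S|\le k^2t/\delta$.

Suppose that the family $\mathcal F$ of $k$-cycles in $G-S$ has more than $\eps n^m$ members. Then $|\partial\mathcal F|\ge\alpha n^m$. Colour each path in $\partial\mathcal F$ by a vertex outside $S$ that completes it to a $k$-cycle. Each colour is used at most $\delta n^m$ times.

Let $V=V(G)$, and regard $\partial\mathcal F$ as a bipartite graph between $V$ and $V^{m-1}$ by splitting off the first vertex of each path. Its density is at least $\alpha$. Two applications of Jensen's inequality give at least $\alpha^{t^2}n^{mt}$ choices of $v_1,\ldots,v_t\in V$ and $Q_1,\ldots,Q_t\in V^{m-1}$ such that $v_iQ_j\in\partial\mathcal F$ for all $i,j$.

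Let $z_i$ be the colour of $v_iQ_i$. At most $\binom t2\delta n^{mt}$ choices have $z_i=z_j$ for some $i\ne j$. Only $O(n^{mt-1})$ choices have, for some $i\neq j$, a vertex of $v_iQ_iz_i$ on $v_jQ_j$. For large $n$ some choice has neither defect, and then
\[
z_1v_1Q_2\,z_2v_2Q_3\cdots z_tv_tQ_1\,z_1
\]
is a cycle of length $kt$, a contradiction.
\end{proof}

\begin{lem}\label{lem:template}
For every $0<\eps<1$ and large $n$, the graph $G$ has a spanning subgraph $D$ that is an admissible template, such that all but at most $\eps n^m$ of the $k$-cycles of $G$ are petals of $D$.
\end{lem}

\begin{proof}
Take $S$ from Lemma~\ref{lem:cover} with $\eps/2$, and put $W=V(G)\setminus S$. Only $O(n^{k-2})$ of the $k$-cycles contain two or more vertices of $S$. Among those containing exactly one, $O(n^{k-3})$ use any given arc inside $W$, and $O(n^{k-2})$ use any given arc between $S$ and $W$.

Delete the arcs inside $S$. By Lemma~\ref{lem:removal}, delete also $o(n^2)$ arcs inside $W$ so that no closed walk of length $kt$ remains there.

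For $s\in S$ and $1\le j\le kt$, let $R(s,j)$ be the set of vertices $u\in W$ from which the current graph has a walk of length $j$ to $s$ with all internal vertices in $W$. Whenever a vertex $v$ has at least one but fewer than $kt$ out-neighbours in some $R(s,j)$, delete the arcs from $v$ to $R(s,j)$. The sets $R(s,j)$ only shrink, so each $(v,s,j)$ is treated at most once. This process deletes $O(n)$ arcs inside $W$ and $O(1)$ arcs from $S$ to $W$. Let $D$ be the final graph. At most $\eps n^m/2+o(n^m)$ of the $k$-cycles of $G$ fail to be petals of $D$.

Suppose that $D$ has a closed walk of length $kt$ visiting each hub at most once. It visits at least one hub; let its hubs be $s_1,\ldots,s_p$ in cyclic order. Let $\ell_i\ge2$ be the length of the part from $s_i$ to $s_{i+1}$. Then $s_i$ has an out-neighbour in $R(s_{i+1},\ell_i-1)$, and hence at least $kt$ of them. Likewise, for $j\ge2$ every vertex of $R(s,j)$ has at least $kt$ out-neighbours in $R(s,j-1)$. We can therefore rebuild all $p$ parts greedily, with the same lengths and without repeating a vertex. This gives $\Cdir_{kt}$ in $G$, a contradiction.
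\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:limit}]
Let $\pi^*\le t-1$ be the supremum in the statement. An admissible template of order $n$ has at most $\pi^*n^m$ petals of length $k$, as the uniform vector shows. Thus Lemma~\ref{lem:template} gives $\ex(n,\Cdir_k,\Cdir_{kt})\le(\pi^*+o(1))n^m$.

Conversely, let $D$ be admissible and let $P(\x)=\lambda(D)$. Keep the hubs, blow up each $v\in W$ into $\lfloor x_v(n-|S|)\rfloor$ vertices, and add isolated vertices to reach order $n$. A cycle in this graph projects to a closed walk of $D$ that visits each hub at most once. So the graph is $\Cdir_{kt}$-free, and it has at least $(\lambda(D)-o(1))n^m$ copies of $\Cdir_k$.
\end{proof}

\section{\normalsize Proof of Theorem~\ref{thm:exact}}\label{s4}

In this section $k=3$, $h=t-1$ and $w=n-h$. We first prove a stability lemma, in which the asymptotic notation refers to a sequence of graphs with $n\to\infty$.

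\begin{lem}\label{lem:stability}
Let $G$ be a $\Cdir_{3t}$-free oriented graph of order $n$ with at least $(h/4-o(1))n^2$ triangles. Then there are disjoint sets $S,A_0,B_0$ with $|S|=h$, $|A_0|,|B_0|=n/2-o(n)$, $S\to A_0$ and $B_0\to S$. Moreover, every vertex of $A_0$ has $n/2-o(n)$ out-neighbours in $B_0$, and every vertex of $B_0$ has $n/2-o(n)$ in-neighbours in $A_0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:template}, $G$ contains an admissible template with at least $(h/4-o(1))n^2$ petals of length $3$. For a hub $s$, let $p_s$ be the number of its petals $sabs$. Let $A_s$ and $B_s$ be the sets of vertices that occur as $a$ and as $b$, respectively, and put $n_s=|A_s|+|B_s|$. The two sets are disjoint, and $p_s\le|A_s||B_s|\le n_s^2/4$. By \eqref{eq:local}, $\sum_sn_s\le hn$. Hence
\[
\sum_sn_s(n-n_s)\le hn^2-4\sum_sp_s\le o(n^2).
\]
It follows that the hubs with $n_s\le n/2$ have $\sum p_s=o(n^2)$. Let $S$ be the set of the other hubs. They all satisfy $n_s=n-o(n)$, so \eqref{eq:local} gives $|S|\le h$. Since $p_s\le n^2/4$, we must have $|S|=h$ and $p_s=(1/4-o(1))n^2$ for each $s\in S$. Thus $|A_s|,|B_s|=n/2-o(n)$, and all but $o(n^2)$ pairs in $A_s\times B_s$ are arcs.

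Let $s,s'\in S$. Between $A_s\cap B_{s'}$ and $B_s\cap A_{s'}$, all but $o(n^2)$ arcs are present in each direction. As $G$ is oriented, the product of the sizes of these two sets is $o(n^2)$. Both sizes equal $n/2-|A_s\cap A_{s'}|+o(n)$, so both are $o(n)$. Therefore $\bigcap_{s\in S}A_s$ and $\bigcap_{s\in S}B_s$ have size $n/2-o(n)$. Discarding $o(n)$ vertices of low degree from them gives $A_0$ and $B_0$.
\end{proof}

The next lemma gives the extremal graphs for $t\ge4$. Take disjoint sets $S,Z,A,B$ with $|S|=h$, $|Z|=2$ and $|A|+|B|=w-2$, and a tournament $T$ on $S\cup Z$. Add the arcs
\[
S\to A,\qquad A\to B\cup Z,\qquad Z\to B,\qquad B\to S.
\]
Deleting $S$ leaves an acyclic graph in which each path has at most one vertex in $A$ and at most one in $B$. So every cycle has length at most $3h+2<3t$. The number of triangles is
\begin{equation}\label{eq:psi}
\Psi=h|A||B|+\sum_{z\in Z}\bigl(d_S^+(z)|A|+d_S^-(z)|B|\bigr)+N(\Cdir_3,T).
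\end{equation}

\begin{lem}\label{lem:opt}
For $t\ge4$ and large $n$, the maximum of $\Psi$ is $h\lfloor w^2/4\rfloor+\beta(n,t)$.
\end{lem}

\begin{proof}
Let $\nu=w\bmod2$ and $d=|A|-|B|$, so that $d\equiv\nu\pmod2$. Reversing all arcs if necessary, assume that $d\ge0$. Define $u_v$ as in Lemma~\ref{lem:tour}, and let $u_1,u_2$ be its values on $Z$. The sum over $Z$ in \eqref{eq:psi} equals $h(w-2)+d(u_1+u_2)$. Put $\theta=0$ for odd $h$ and $\theta=1/4$ for even $h$. Then Lemma~\ref{lem:tour} gives $\Psi=h\lfloor w^2/4\rfloor+\tau(h+2)-h+\Phi$, where
\[
\Phi=-\frac h4(d^2-\nu)+d(u_1+u_2)-\frac12\sum_{v\in S\cup Z}(u_v^2-\theta).
\]
We must show that the maximum of $\Phi$ is $\nu$ for even $h$ and $0$ for odd $h$.

Let $h\ge4$ be even. Every $u_v$ lies in $\mathbb Z+\frac12$, so $u_v^2\ge\frac14$ and $du_i-\frac12(u_i^2-\frac14)\le d^2/2$. Hence $\Phi\le-\frac h4(d^2-\nu)+d^2\le\nu$. Equality holds if $d=\nu$, $u_1=u_2=\frac12$ and $|u_v|=\frac12$ for all $v$.

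Let $h\ge3$ be odd. The $u_v$ are integers with sum $0$, so $\sum_{s\in S}u_s^2\ge u_1+u_2$. Also, $(d-\frac12)u-\frac12u^2\le\frac12(d^2-d)$ for every integer $u$. Hence
\[
\Phi\le-\frac h4(d^2-\nu)+d^2-d.
\]
This is at most $0$ if $h\ge5$, and also if $h=3$ and $d\le4$. If $h=3$ and $d\ge5$, then $u_1+u_2\le3$ gives $\Phi\le-\frac34(d^2-1)+3d<0$. Finally, $\Phi=0$ when $T$ is regular and $d=\nu$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:exact}]
Let $g(n)$ be the claimed value. For $t\ge4$, Lemma~\ref{lem:opt} gives the lower bound. For $t\le3$, take the blow-up $S\to A\to B\to S$ with $|S|=h$, $|A|=\lceil w/2\rceil$ and $|B|=\lfloor w/2\rfloor$. If $t=2$, place $\lfloor|A|/3\rfloor=\lfloor n/6\rfloor$ disjoint triangles in $A$; all cycles then have length at most $5$. If $t=3$, place one triangle in $A$; all cycles then have length at most $8$.

For the upper bound, suppose that there are arbitrarily large $\Cdir_{3t}$-free oriented graphs with more than $g(n)$ triangles. In such a graph, repeatedly delete a vertex lying in fewer than $g(n')-g(n'-1)$ triangles, where $n'$ is the current order. Each deletion raises the surplus over $g$ by at least one, so the final order satisfies $\binom{n'}3\ge n-n'$. We thus obtain arbitrarily large counterexamples $G$, whose order we again call $n$, in which
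\begin{equation}\label{eq:mindeg}
\text{every vertex lies in at least $hn/2-O(1)$ triangles.}
\end{equation}

Take $S,A_0,B_0$ from Lemma~\ref{lem:stability}, and put $W=V(G)\setminus S$. Call $v\in W$ \textit{left} if it has an in-neighbour in $S$ and at least $3t$ out-neighbours in $B_0$. Call it \textit{right} if it has an out-neighbour in $S$ and at least $3t$ in-neighbours in $A_0$. The vertices of $A_0$ are left, and those of $B_0$ are right.

\begin{claim}\label{cl:classes}
Every $v\in W$ is adjacent to all vertices of $S$. It is left if it has an in-neighbour in $S$, and right if it has an out-neighbour in $S$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl:classes}]
No $4$-vertex path in $G[W]$ has both ends left. Indeed, we could enter it from some $s\in S$, extend it to a new vertex of $B_0$, and return to $s$ through the other $h-1$ vertices of $S$, each followed by a new arc from $A_0$ to $B_0$. The resulting cycle would have length $6+3(h-1)=3t$. By symmetry, no such path has both ends right.

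Let $X$ be the set of vertices of $W$ that are neither left nor right, so $|X|=o(n)$. Two distinct triangles $va_1b_1$ and $va_2b_2$ contain a $4$-vertex path: $b_1va_2b_2$ if $b_1\neq b_2$, and $a_1b_1va_2$ otherwise. Consequently, each $v\in W$ lies in at most four triangles of $G[W]$ whose other two vertices are outside $X$. Similarly, each arc lies in at most two triangles of $G[W]$ whose third vertex is outside $X$. Applying Lemma~\ref{lem:shadow} to $G[X]$, we see that at most $4|X|+(3t+1)|X|^2$ triangles of $G[W]$ meet $X$.

Let $s\in S$ and $v\in W$. If $sv$ is an arc, the third vertex of a triangle through $s$ and $v$ lies outside $A_0$. So there are at most $n/2+o(n)$ such triangles, and only $o(n)$ if $v$ is not left. The symmetric statement holds if $vs$ is an arc. By \eqref{eq:mindeg}, every vertex of $X$ therefore lies in at least $n/3$ triangles of $G[W]$. Hence $n|X|/9\le4|X|+(3t+1)|X|^2$, which forces $X=\emptyset$.

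Now every $v\in W$ lies in at most four triangles of $G[W]$. By \eqref{eq:mindeg}, it lies in $n/2-o(n)$ triangles with each $s\in S$. The claim follows from the preceding paragraph.
\end{proof}

Partition $W$ into $A=\{v:S\to v\}$, $B=\{v:v\to S\}$ and $Z=W\setminus(A\cup B)$. The vertices of $A\cup Z$ are left, and those of $B\cup Z$ are right. Define the \textit{excess} of a path in $G[W]$ to be its number of vertices minus $2$, plus $1$ if it does not start in $A$, plus $1$ if it does not end in $B$. For instance, a single vertex of $Z$ and an arc inside $A$ each have excess $1$.

\begin{claim}\label{cl:excess}
No family of at most $h$ disjoint paths in $G[W]$ has total excess $3$. Consequently, the triangles of $G[W]$ are pairwise disjoint, and each lies in $A$ or in $B$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl:excess}]
Given such a family, use new vertices of $A_0$ and $B_0$ to extend each path so that it starts in $A$ and ends in $B$. Add disjoint arcs from $A_0$ to $B_0$ until there are $h$ paths. They have $2h+3$ vertices in total, and joining them through $S$ gives $\Cdir_{3t}$.

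A triangle of $G[W]$ contained in neither $A$ nor $B$ has an arc from $A\cup Z$ to $B\cup Z$. Deleting this arc leaves a path of excess $3$. Two intersecting triangles in $A$, or in $B$, contain a $4$-vertex path, which also has excess $3$.
\end{proof}

Suppose first that $h=1$, so $Z=\emptyset$. Let $A$ and $B$ span $p$ and $q$ triangles, respectively. An arc from a triangle in $A$ to a triangle in $B$ would give a $5$-vertex path from $A$ to $B$, which has excess $3$. With $a=\max\{|A|,|B|\}\ge\lfloor n/2\rfloor$, we get
\[
N(\Cdir_3,G)\le|A||B|-9pq+p+q\le a(n-1-a)+\lfloor a/3\rfloor.
\]
The right side is nonincreasing for $a\ge\lfloor n/2\rfloor$, so it is at most $g(n)$, a contradiction.

Next suppose that $h\ge2$ and $G[W]$ has a triangle. This triangle contains a path of excess $2$. By Claim~\ref{cl:excess}, it is the only triangle of $G[W]$, and $Z=\emptyset$. Thus
\[
N(\Cdir_3,G)\le h\lfloor w^2/4\rfloor+\tau(h)+1\le g(n).
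\]
Here we used $\tau(2)=0$ and, for $h\ge3$, $\tau(h+2)-\tau(h)=\lfloor(h+1)^2/4\rfloor\ge h+1$. So we may assume that every triangle meets $S$.

Let $h=2$. If $|Z|\ge3$, then $Z$ is independent by Claim~\ref{cl:excess}, because an arc inside $Z$ has excess $2$. Since also $\tau(3)=1$ and $\tau(4)=2$, the set $S\cup Z$ spans at most $|Z|$ triangles in every case. Each vertex of $Z$ has one in-neighbour and one out-neighbour in $S$. Hence
\[
N(\Cdir_3,G)\le2|A||B|+|Z|(|A|+|B|)+|Z|\le\frac{w^2-|Z|^2}{2}+|Z|\le\frac{w^2+1}{2}.
\]
The integer part of the right side is at most $g(n)$, a contradiction.

Finally, let $h\ge3$. Claim~\ref{cl:excess} gives $|Z|\le2$. Move $2-|Z|$ vertices from $A$ to $Z$, and extend $G[S\cup Z]$ to a tournament $T$. As every triangle of $G$ meets $S$, their number is at most the expression \eqref{eq:psi}. By Lemma~\ref{lem:opt} it is at most $g(n)$, and this last contradiction completes the proof.
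\end{proof}

\section{\normalsize Proofs of Theorem~\ref{thm:large} and Corollary~\ref{cor}}\label{s5}

Fix $k\ge4$ and write $\gamma=\gamma_k$. We have $f(r)=0$ for $r<m$ and $f(m)=m^{-m}$. By Maclaurin's inequality, $f(r)\le\binom rmr^{-m}\le1/m!$. Hence the maximum defining $\gamma$ is attained, say at $r^*$, and $0<\gamma<1$. The triple $(1,2,k)$ with uniform weights gives
\begin{equation}\label{eq:fk}
f(k)=k^{-(k-2)}=k\Bigl(1-\frac1k\Bigr)^{k-1}m^{-m}\ge\frac{27}{16}m^{-m}.
\end{equation}
In particular, $k\gamma\ge\frac45f(k)>m^{-m}$.

\begin{lem}\label{lem:lower}
For every $t\ge2$, some admissible template has Lagrangian at least $\Lambda(k,t)$. Moreover, $\gamma(kt-1-r^*)\le\Lambda(k,t)\le\gamma(kt-1)$.
\end{lem}

\begin{proof}
Let $r,\x,\Sigma$ attain $\Lambda(k,t)$. Take the transitive tournament on $W=[r]$, with its arcs increasing. For each $\sigma=(i,j,l)\in\Sigma$, add a hub $s$ with $s\to[i,j]$ and $[j+1,l]\to s$. Then $P_s=F_\sigma$. A walk through $W$ from the hub of $(i,j,l)$ to the hub of $(i',j',l')$ has length at most $l'-i+2$. Summing around a closed walk that visits each hub at most once, we find that its length is at most $\sum_\sigma c(\sigma)<kt$. So the template is admissible.

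The upper bound on $\Lambda(k,t)$ follows from $F_\sigma(\x)\le\gamma c(\sigma)$. For the lower bound, take $\lfloor(kt-1)/(r^*+1)\rfloor$ copies of an optimal triple $(1,j,r^*)$.
\end{proof}

\begin{lem}\label{lem:split}
Let $I=[i,l]$ with $i<l$, and let $x_v>0$ for $v\in I$. For disjoint $A,B\subseteq I$, let $Q(A,B)$ be the sum of $\prod_{v\in J}x_v$ over the $m$-sets $J\subseteq I$ with $\min J\in A$ and $\max J\in B$. Then $Q(A,B)\le F_{(i,j,l)}(\x)$ for some $j$.
\end{lem}

\begin{proof}
Since $Q$ is monotone in $A$ and $B$, it suffices to consider a partition $I=A\cup B$ that maximizes $Q$ and, subject to this, $|A|$. For $v\in I$, put
\[
\phi(v)=\sum_{u\in B,\ u>v}x_ue_{m-2}(\x_{[v+1,u-1]})-\sum_{u\in A,\ u<v}x_ue_{m-2}(\x_{[u+1,v-1]}).
\]
Moving $v$ from $B$ to $A$ changes $Q$ by $x_v\phi(v)$, and moving it from $A$ to $B$ changes $Q$ by $-x_v\phi(v)$. So $\phi<0$ on $B$ and $\phi\ge0$ on $A$. The function $\phi$ is nonincreasing, so $A$ is an initial segment of $I$. Either $Q(A,B)=0$, or $A=[i,j]$ with $i\le j<l$ and $Q(A,B)=F_{(i,j,l)}(\x)$.
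\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:structure}
Let $\eta>0$, and let $t$ be sufficiently large in terms of $k$ and $\eta$. If $D$ is an admissible template with $\lambda(D)\ge\Lambda(k,t)$, then there are $r\le kt$, $\x\in\Delta_r$ and a multiset $\Sigma$ of triples in $[r]$, of total cost less than $kt$, such that
\[
\lambda(D)\le\sum_{\sigma\in\Sigma}F_\sigma(\x).
\]
Moreover, some $\sigma=(1,j,r)\in\Sigma$ satisfies $F_\sigma(\x)>\gamma(r+1)-\eta$.
\end{lem}

\begin{proof}
We may assume that $\eta<\min\{(\gamma/2)^m,\ k\gamma-m^{-m}\}$. Put $M=\lceil2/\gamma\rceil$ and $\lambda=\lambda(D)$. In this proof, implicit constants depend only on $k$ and $\eta$. By Lemma~\ref{lem:lower}, $\lambda\ge\gamma kt-O(1)$, so $\lambda$ is as large as we need.

Choose a maximizer $\x$ of $P$ with smallest support. Delete the vertices of weight zero, and then the hubs that have no $k$-petal. Suppose that two vertices $u,v\in W$ lie on no common $k$-petal. Then $P$ is convex on the segment obtained by shifting weight between $u$ and $v$, and an endpoint of this segment is a maximizer with smaller support. Therefore
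\begin{equation}\label{eq:pairs}
\text{for distinct $u,v\in W$, there is a walk in $W$ of length at most $k-2$ from one to the other.}
\end{equation}
Lagrange multipliers and Euler's identity give
\begin{equation}\label{eq:derivative}
\sum_{s\in S}\frac{\partial P_s}{\partial x_v}(\x)=m\lambda\qquad\text{for every }v\in W.
\end{equation}
Each term is at most $m$, so every vertex of $W$ lies on $k$-petals of at least $\lambda$ hubs.

\begin{claim}\label{cl:chain}
We may label $W=[r]$ so that all arcs inside $W$ increase and $12\cdots r$ is a path.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl:chain}]
Suppose that $D[W]$ has a cycle, and let $C$ be a shortest one, of length $\ell$. No walk in $W$ between two vertices of $C$ is shorter than the corresponding path along $C$. So \eqref{eq:pairs} gives $\lfloor\ell/2\rfloor\le k-2$, whence $\ell<2k\le\lambda$. Write $t=\ell q+i$ with $0\le i<\ell$. Go around $C$ exactly $kq$ times, and add $k$-petals of $i$ distinct hubs at a vertex of $C$. This closed walk has length $kt$, contradicting admissibility.

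Thus $D[W]$ is acyclic. By \eqref{eq:pairs}, consecutive vertices in a topological order are adjacent.
\end{proof}

For a hub $s$, define
\[
I_s=[\min N^+(s),\max N^-(s)],\qquad L_s=|I_s|+1,\qquad c_s=\min\{L_s,M\},\qquad y_s=\sum_{v\in I_s}x_v.
\]
All petals of $s$ lie in $I_s\cup\{s\}$, and $L_s\ge k$. The \textit{long petal} of $s$ passes through all of $I_s$ and has length $L_s$. By Lemma~\ref{lem:split}, there is a triple $\sigma_s$ whose interval is $I_s$, and hence whose cost is $L_s$, such that
\begin{equation}\label{eq:hub}
P_s(\x)\le Q_s\le F_{\sigma_s}(\x)\le f(L_s-1)y_s^m\le\gamma L_sy_s^m,
\end{equation}
where $Q_s=Q(N^+(s)\cap I_s,N^-(s)\cap I_s)$. Our aim is to prove that $\sum_sL_s<kt$. We start with an approximate version.

\begin{claim}\label{cl:approx}
$\sum_sc_sy_s\le kt+O(1)$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl:approx}]
Fix $v\in W$, and put $M'=M+2k$. Every hub $s$ with $v\in I_s$ has a petal through $v$ whose length lies in $[c_s,M']$. If $L_s\le M$, take the long petal. Otherwise, traverse a subinterval of $I_s$ that has $M-1$ vertices and contains $v$, and join it to the two ends of $I_s$ by \eqref{eq:pairs}.

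Reserve $M'$ hubs having $k$-petals through $v$. For every other hub with $v\in I_s$, choose one petal as above. Arrange the chosen petals into groups of $k$ petals of equal length, leaving fewer than $kM'$ ungrouped. The length of each group is a multiple of $k$ and is at most $kM'$.

Suppose that the groups have total length at least $kt$. Then some of them have total length $kt'$ with $t-M'<t'\le t$. Adding $t-t'$ reserved $k$-petals and splicing at $v$ contradicts admissibility. Hence
\[
\sum_{s:\,v\in I_s}c_s\le kt+(k+1)M'M.
\]
Multiply by $x_v$ and sum over $v$.
\end{proof}

Put $\delta_s=\gamma c_sy_s-P_s(\x)$. If $L_s\le M$, then $\delta_s\ge0$ by \eqref{eq:hub}. If $L_s>M$, then $\delta_s\ge y_s$, since $P_s(\x)\le y_s$ and $\gamma M\ge2$. Claim~\ref{cl:approx} and the bound $\lambda\ge\gamma kt-O(1)$ give $\sum_s\delta_s=O(1)$. Call $s$ \textit{good} if $\delta_s<\eta y_s$.

\begin{claim}\label{cl:good}
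There are at least $M$ good hubs, and each has $I_s=W$. Moreover, $k\le r<M$, and there is an arc from $1$ to $3$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl:good}]
The hubs that are not good satisfy $\sum y_s\le\eta^{-1}\sum\delta_s=O(1)$. We have $\partial P_s/\partial x_v\le y_s$, and this derivative vanishes for $v\notin I_s$. By \eqref{eq:derivative}, every $v\in W$ therefore belongs to $I_s$ for at least $m\lambda-O(1)\ge M$ good hubs $s$.

Let $s$ be good. Then $L_s\le M$, and \eqref{eq:hub} gives $\gamma L_s(1-y_s^{m-1})<\eta$. Hence $1-y_s<\eta/\gamma<\gamma/2$. For $u\in I_s$, separating the terms of $F_{\sigma_s}$ that contain $x_u$ gives
\[
P_s(\x)\le f(L_s-2)y_s^m+x_uy_s^{m-1}\le\gamma(L_s-1)y_s+x_uy_s.
\]
Thus $x_u>\gamma-\eta>\gamma/2$. It follows that $I_s=\{u:x_u>\gamma/2\}$, which does not depend on the good hub $s$. Since the intervals of the good hubs cover $W$, they all equal $W$. In particular, $r<M$, and $y_s=1$ for every good $s$.

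If $r=m$, then a good hub has $\delta_s\ge k\gamma-m^{-m}>\eta$, which is impossible. So $r\ge k$. The $m$-set $[m]\setminus\{2\}$ with $r$ adjoined is counted in $Q_s$. If there were no arc from $1$ to $3$, this set would not be counted in $P_s$. Then \eqref{eq:hub} would give $\delta_s\ge(\gamma/2)^m>\eta$, again a contradiction.
\end{proof}

By Claim~\ref{cl:good}, each good hub has petals of lengths $r+1$ and $r$, the latter obtained by skipping the vertex $2$. Suppose that $\sum_sL_s\ge kt$. Start with $r+1$ good hubs; their total cost is $(r+1)^2\le M^2<kt$. Add further hubs one at a time until the total cost first reaches $kt$. It then equals $kt+j$ with $0\le j\le r$.

Take petals of length $r$ for $j$ of the initial good hubs, and long petals for all the other chosen hubs. At least one good hub keeps its long petal, which covers $W$. So these petals splice into a closed walk of length $kt$, contradicting admissibility.

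Hence $\sum_sL_s<kt$. By \eqref{eq:hub}, the multiset $\Sigma=\{\sigma_s:s\in S\}$ is as required, and any good hub gives the last assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:large}]
For large $t$, Lemma~\ref{lem:structure} shows that every admissible template has $\lambda(D)\le\Lambda(k,t)$. Lemma~\ref{lem:lower} shows that equality is attained. Now apply Theorem~\ref{thm:limit}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
(i) For all $t\ge2$ we have $\lfloor\frac{kt-1}{k+1}\rfloor\ge\lfloor\frac{4t-1}{5}\rfloor\ge\frac34(t-1)$. Taking $\lfloor\frac{kt-1}{k+1}\rfloor$ copies of $(1,2,k)$ and using \eqref{eq:fk}, we obtain
\[
\pi(k,t)\ge\Lambda(k,t)\ge\frac{81}{64}(t-1)m^{-m}.
\]

(ii) The first statement follows from Theorem~\ref{thm:large} and Lemma~\ref{lem:lower}. Put $b=\binom m2$. Then $f(r)\le\binom rmr^{-m}\le\mathrm e^{-b/r}/m!$, so $\gamma_k\le1/(\mathrm e\,b\,m!)$. Conversely, take an even $r=b+O(1)$, the triple $(1,r/2,r)$ and uniform weights. This gives
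\[
f(r)\ge(1-2^{1-m})\binom rmr^{-m}=\frac{1+o(1)}{\mathrm e\,m!}.
\]
Hence $\gamma_k\sim1/(\mathrm e\,b\,m!)$, and $k\gamma_k\sim2/(\mathrm e\,k!)$.

(iii) Let $k=4$ and $r\ge4$. For the triple $(1,j,r)$, let $a$ and $b$ now denote the weights of $[1,j]$ and $[j+1,r]$, and put $y=\sqrt{ab}\le1/2$. Two uses of the Cauchy--Schwarz inequality give
\[
F_{(1,j,r)}(\x)\le\frac{ab}2\Bigl(1-\frac aj-\frac b{r-j}\Bigr)\le\frac{y^2}2\Bigl(1-\frac{1+2y}r\Bigr)\le\frac{r-2}{8r}.
\]
Equality throughout requires $a=b$ and $j=r/2$. We have $\frac{r-2}{8r(r+1)}\le\frac1{80}$, with equality only for $r=4,5$. Also $f(3)=1/27$ and $f(4)=1/16$. So $\gamma_4=1/80$, and it is attained only at $r=4$.

Apply Lemma~\ref{lem:structure}, with a small $\eta$, to the template from Lemma~\ref{lem:lower}. Its last assertion forces $r=4$ and $e_3(\x)>1/16-\eta$. The uniform vector is the only maximizer of $e_3$ on $\Delta_4$, so $\x$ is close to uniform.

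A triple of cost $5$ contributes at most $e_3(\x)$, with equality for $(1,2,4)$. A triple of cost $4$ contributes $x_1x_2x_3$ or $x_2x_3x_4$, and cheaper triples contribute nothing. As $\x$ is close to uniform, two triples of cost $4$ contribute less than a single $(1,2,4)$. An optimal multiset therefore consists of $q$ copies of $(1,2,4)$, together with one triple of cost $4$ if the remaining budget allows it. The latter happens exactly when $5\mid t$.

If $5\nmid t$, the maximum is $q/16$. If $5\mid t$, we may take the last triple to be $(1,1,3)$. With $z=(x_1+x_2+x_3)/3$,
\[
q\,e_3(\x)+x_1x_2x_3\le3qz^2-(8q-1)z^3\le\frac{4q^3}{(8q-1)^2}.
\]
Equality holds for $x_1=x_2=x_3=2q/(8q-1)$.
\end{proof}

\section{\normalsize Concluding Remarks}\label{s6}

The formula $\pi(k,t)=\Lambda(k,t)$ can fail for small $t$. Let $k\equiv1\pmod3$ and $t\equiv2\pmod3$. Consider the template in which $W$ is a triangle $v_1v_2v_3$ and there is one hub $s$, with arcs $v_3s$ and $sv_1$. A closed walk visiting $s$ at most once has length $0$ or $1$ modulo $3$, whereas $kt\equiv2\pmod3$. So the template is admissible, and uniform weights give
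\[
\pi(k,t)\ge3^{-(k-1)}.
\]
On the other hand, every triple with $F_\sigma\ne0$ costs at least $k$, so $\Lambda(k,t)\le(t-1)/(k-1)!$. For these residues, the formula therefore fails whenever $t-1<(k-1)!/3^{k-1}$. An example is $(k,t)=(10,2)$. Thus the threshold $t_0(k)$ in Theorem~\ref{thm:large} must grow superexponentially along $k\equiv1\pmod 3$.

For each $k\ge4$, finitely many values of $t$ remain, and the example suggests that the answer there depends on the divisors of $kt$ and $k(t-1)$. The first remaining case is $k=4$, where the bound on $f(r)$ in the proof of Corollary~\ref{cor} gives $\Lambda(4,2)=1/12$.

\begin{pb}
Evaluate $\pi(k,t)$ for $k\ge4$ and $t<t_0(k)$. In particular, is $\pi(4,t)=\Lambda(4,t)$ for every $t\ge2$?
\end{pb}

\end{document}
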